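# Positive solutions of the critical Schrödinger system with K-wise interaction, for all exponents and all couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Giaretto and Soave obtained least energy positive solutions of the critical K-wise system under weak cooperation when N = K = 3, and left the other cases open. We prove their theorem for all N, K ≥ 3, with sharp asymptotics. For N ≥ 4, and under a mass condition for N = 3, we also show that positive solutions exist for all positive nonlinear coefficients and couplings if and only if N does not divide 2K. The tool for this is a Harnack inequality whose constant is independent of the nonlinearity.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain, with Dirichlet eigenvalues $\Lambda_k$, orthonormal eigenfunctions $\varphi_k$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$. Let $N,K\ge3$, $p=2N/(N-2)$ and $q=p/K$. We study positive solutions $u\in H_0^1(\Omega)^K$ of
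$$
-\Delta u_i-\kappa_iu_i=f_i(u):=\mu_iu_i^{p-1}+\beta u_i^{q-1}\prod_{j\ne i}u_j^q,\qquad i=1,\dots,K, \tag{S}
$$
where $\mu_1\ge\dots\ge\mu_K>0$, $\beta>0$ and $0<\kappa_i<\Lambda_1$.

Put $\|v\|_i^2=\int(|\nabla v|^2-\kappa_iv^2)$ and $S_i=\inf\|v\|_i^2/|v|_p^2$. As in [FGS], we assume that each $S_i$ is smaller than the Sobolev constant $S$. By [BN], this is automatic for $N\ge4$ and means $\kappa_i>\lambda^*(\Omega)$ for $N=3$. The $i$-th uncoupled equation then has positive ground states, of energy $b_i=\frac1N\mu_i^{1-N/2}S_i^{N/2}$.

Write
$$
Q_i=\|u_i\|_i^2,\qquad a_i=\mu_i|u_i|_p^p,\qquad T=\beta\int\prod_j|u_j|^q .
$$
The energy, the component-wise Nehari set and its level are
$$
E=\sum_i\Big(\frac{Q_i}2-\frac{a_i}p\Big)-\frac Tq,\qquad \mathcal M=\{u: Q_i=a_i+T>0\ \ \forall i\},\qquad \mathcal B=\inf_{\mathcal M}E .
$$

### Known results

Fan, Giaretto and Soave [FGS] assume $q\ge1$, which leaves eight pairs $(N,K)$. They prove the following.

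* Ground states are positive for $\beta$ above a threshold $\bar\beta>0$, and semi-trivial below it.
* If $N=K=3$, so that $q=2$, and $\beta$ is small, then $\mathcal B$ is attained by a positive solution. The same holds on $\mathbb R^3$. They state that the case $q<2$ is open.
* If all $\kappa_i$ are equal, synchronized solutions $(\ell_1\omega,\dots,\ell_K\omega)$ exist for every $\beta$ when $1<q<2$. When $q\in\{1,2\}$ they exist outside an explicit interval of couplings. Existence inside that interval is left open.

The subcritical system is studied in [GS], and the case $\beta<0$ in [FGS2]. For two components, Chen and Zou obtained least energy positive solutions for all $\beta>0$ if $N\ge5$ [CZ2], and found a nonexistence interval if $N=4$ [CZ1].

### New results

We allow every $q=p/K$, including the singular range $q<1$. Let $m$ be the largest integer with $mq<2$. Since $2/q=K-2K/N$, we have $K-m=\lfloor2K/N\rfloor+1$.

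Let $b_*$ be the sum of the $K-m$ smallest $b_i$. Call $I\subset\{1,\dots,K\}$ *optimal* if $|I|=m$ and $\sum_{i\notin I}b_i=b_*$. Put
$$
\nu=\frac1q-\frac m2>0,\qquad \Theta=\sup\int\prod_i|v_i|^q\in(0,\infty).
$$
The supremum is over optimal $I$, ground states $v_i$ for $i\notin I$, and functions with $\|v_i\|_i=1$ for $i\in I$.

**Theorem 1 (weak cooperation).** Let $N,K\ge3$ and let $\beta>0$ be small.

(a) The level $\mathcal B$ is attained, and every nonnegative minimizer is a positive solution of (S).

(b) As $\beta\to0$,
$$\mathcal B=b_*-(\nu+o(1))(\beta\Theta)^{2/(2-mq)}.$$
Any sequence of nonnegative minimizers with $\beta\to0$ has a subsequence with the following property, for some optimal $I$. For $i\notin I$, $u_i$ converges in $H_0^1$ to a scalar ground state. For $i\in I$, $\|u_i\|_i\sim(\beta\Theta)^{1/(2-mq)}$.

(c) If all $\kappa_i$ are equal, every nonnegative minimizer is $(\ell_1\omega,\dots,\ell_K\omega)$, with $\omega$ a scalar ground state. This statement and (a) also hold in $D^{1,2}(\mathbb R^N)^K$ with $\kappa_i=0$.

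This solves the open problem on $q<2$. In the seven open cases of [FGS] one has $m=1$, so exactly one component vanishes as $\beta\to0$, at the rate $\beta^{1/(2-q)}$.

For general couplings put $\kappa=\min\kappa_i$ and assume
$$
N\ge4,\qquad\text{or}\qquad N=3\ \text{ and }\ \kappa>\lambda^{**}(\Omega). \tag{M}
$$
The number $\lambda^{**}(\Omega)<\Lambda_1$ is defined in §3.2. For a ball it equals $\lambda^*=\Lambda_1/4$. Thus (M) is no additional restriction if $N\ge4$ or if $\Omega$ is a ball. Define
$$
\beta_I=\mu_1\prod_{j\notin I}(\mu_j/\mu_1)^{q/(p-2)},\qquad \beta_-=\max_{q|I|<2}\beta_I,\qquad\beta_+=\min_{q|I|>2}\beta_I .
$$

**Theorem 2 (all couplings).** Assume (M). There is $C>1$, independent of $\mu_1,\dots,\mu_K$ and $\beta$, such that the following hold.

(a) If $N\nmid2K$, then for every $\beta>0$ the set of positive solutions is nonempty and compact in $C^1(\overline\Omega)^K$. In particular, some positive solution has least energy among positive solutions.

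(b) There are at least as many positive solutions as there are sets $I$ satisfying either $q|I|<2$ and $\beta<\beta_I/C$, or $q|I|>2$ and $\beta>C\beta_I$.

(c) There is no positive solution if $C\beta_-<\beta<\beta_+/C$. If $N\mid2K$, this interval is nonempty when $\mu_2=\dots=\mu_K=1$ and $\mu_1$ is large.

For $q\ge1$, the condition $N\nmid2K$ means $1<q<2$. In that case (b) gives $K+1$ positive solutions for small $\beta$, and $2^K-K-1$ for large $\beta$. For $q\in\{1,2\}$, the interval $[\beta_-,\beta_+]$ is exactly the one left open in [FGS, Theorem 1.1]. So the thresholds found there are sharp up to a constant factor, even for unequal $\kappa_i$.

Theorem 2 rests on a general estimate. Let $\mathcal F$ be the class of $g=(g_1,\dots,g_K)$ in which each $g_i$ is a finite sum of terms $c\,t_1^{\alpha_1}\cdots t_K^{\alpha_K}$ with
$$
c\ge0,\qquad \alpha_i\ge-1,\qquad \alpha_j\ge0\ \ (j\ne i),\qquad 0\le\textstyle\sum_j\alpha_j\le p-1 .
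$$

**Theorem 3 (universal estimate).** Let $\kappa\in(0,\Lambda_1)$ satisfy (M). There is $C=C(\Omega,\kappa)$ with the following property. Let $g\in\mathcal F$, and let $u_i\in C^2(\Omega)\cap C^1(\overline\Omega)$ be positive in $\Omega$, vanish on $\partial\Omega$, and solve $-\Delta u_i=\kappa u_i+g_i(u)$. Then, with $t_i=\max u_i$,
$$
C^{-1}t_id\le u_i\le Ct_id,\qquad g_i(t)\le Ct_i,\qquad \|u_i\|_{C^{1,1/2}(\overline\Omega)}\le Ct_i .
$$

Finally, Theorem 1(a) does not extend to all $\beta$. Hence Theorem 2(a) cannot be proved by minimizing on $\mathcal M$.

**Proposition 4.** Let $N\le2K$ and $\mu_i=1$, and let $\kappa_2=\dots=\kappa_K=\kappa$ satisfy (M). For each large $\beta$, if $\kappa_1$ is close enough to $\Lambda_1$, then every positive solution has $E>\mathcal B$.

We do not know whether Theorem 2 holds in a general three-dimensional domain when $\lambda^*<\kappa\le\lambda^{**}$. Theorem 1 has no such restriction.

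**Sources of the methods.** The use of $T$ as a parameter comes from [FGS]. Moving spheres with an auxiliary function follow Li–Zhang [LZ], and the passage from sphere inequalities to gradient bounds follows Li–Li [LL]. The boundary argument adapts [FLN] and [BeN]. For the role of the mass when $N=3$, see [D1]. Compactness theorems for specific critical equations and systems on closed manifolds appear in [D2, DH]. What we need from Theorem 3 is its uniformity in $g$, component by component.

## 2. Weak cooperation

**Lemma 5.** A positive distributional solution $u\in H_0^1(\Omega)^K$ of (S) has components in $C^2(\Omega)\cap C^1(\overline\Omega)$, and $u\in\mathcal M$.

*Proof.* Each $u_i$ is superharmonic, so $u_i\ge cd$. Test the $i$-th equation with $\phi u_i(|u|^2+\varepsilon^2)^{-1/2}$, where $0\le\phi\in C_c^\infty$. Summing over $i$ and letting $\varepsilon\to0$ gives $-\Delta|u|\le C(|u|+|u|^{p-1})$. The Brezis–Kato iteration [BK], which applies to nonnegative subsolutions, shows that $|u|$ is bounded. Hence $|u|\le Cd$, and so $f_i(u)\le Cd^{p-1}$. Elliptic regularity and testing with $u_i$ finish the proof. ∎

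### 2.1 A finite-dimensional lemma

The *data* of $u$ are $D(u)=(Q,a,T)\in\mathbb R^{2K+1}$. We have $E(u)=\mathcal E(D(u))$ with $\mathcal E$ linear. Multiplying each $u_i$ by $s_i>0$ changes $D$ into
$$s\cdot D=\Big(s_i^2Q_i,\ s_i^pa_i,\ T\prod_j s_j^q\Big).$$
Call a vector $D$ *balanced* if $Q_i=a_i+T$ for all $i$. In that case $\mathcal E(D)=\frac1N\sum Q_i$. Call $D$ *admissible* if all $Q_i>0$ and
$$
0\le a_i\le\mu_i(Q_i/S_i)^{p/2},\qquad 0\le T\le\beta\prod_j(a_j/\mu_j)^{1/K}. \tag{1}
$$
Scaling preserves admissibility. Data of elements of $\mathcal M$ are admissible and balanced. In this section, $O(\beta)$ and $o(1)$ refer to $\beta\to0$ and are uniform in $D$.

**Lemma 6.** Let $\beta$ be small, and let $D$ be admissible and balanced with $\mathcal E(D)<b_*$. Put $I=\{i:a_i\le Q_i/2\}$.

(i) The set $I$ is optimal and $T=O(\beta)$. For $i\in I$, $Q_i=(1+o(1))T$. For $i\notin I$, both $Q_i$ and $a_i$ equal $Nb_i+O(\beta)$.

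(ii) $\mathcal E(D)\ge b_*-(\nu+o(1))T$.

(iii) For every $D'$ near $D$ there is $s$ such that $s\cdot D'$ is balanced and $\mathcal E(s\cdot D')\le\mathcal E(D')+C_D|D'-D|^2$.

*Proof.* The $Q_j$ are bounded, so (1) gives $T\le C\beta\prod Q_j^{q/2}=O(\beta)$.

For $i\in I$ we have $0<Q_i\le2T$. Hence $a_i\le CQ_i^{p/2}=o(T)$ and $Q_i=(1+o(1))T$. Moreover $T\le C\beta T^{q|I|/2}$, which forces $|I|\le m$ for small $\beta$.

For $i\notin I$, (1) reads $Nb_i\le Q_i(Q_i/a_i)^{(N-2)/2}$. This gives $Q_i\ge c$. Inserting $a_i=Q_i-T$ then gives $Nb_i\le Q_i+\frac NpT+CT^2$. Therefore
$$\frac{Q_i}2-\frac{a_i}p=\frac{Q_i}N+\frac Tp\ge b_i-CT^2 .$$
Summing over all indices,
$$\mathcal E(D)\ge\sum_{i\notin I}b_i-\Big(\frac1q-\frac{|I|}2+o(1)\Big)T .$$
Since $\mathcal E(D)<b_*$ and $T=O(\beta)$, the set $I$ is optimal and (ii) holds. The upper bounds on $Q_i$ in (i) follow from $\sum Q_i<Nb_*$.

For (iii), the equations stating that $s\cdot D$ is balanced have Jacobian matrix $\operatorname{diag}(e_i)-qT\,\mathbf 1\mathbf 1^{\mathsf T}$ at $s=\mathbf 1$, where $e_i=2Q_i-pa_i$. By (i), $e_i=(2+o(1))T>0$ on $I$ and $e_i\le-c$ off $I$. The determinant is
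$$
\Big(1-qT\sum_i e_i^{-1}\Big)\prod_ie_i=\Big(1-\frac{mq}2+o(1)\Big)\prod_ie_i\ne0 .
$$
The implicit function theorem gives $s=\mathbf 1+O(|D'-D|)$ with $s\cdot D'$ balanced. The gradient of $s\mapsto\mathcal E(s\cdot D')$ at $\mathbf 1$ has entries $Q_i'-a_i'-T'=O(|D'-D|)$. Taylor's formula gives (iii). ∎

By (ii), $Q_i\ge T\ge c(b_*-\mathcal E(D))$. Hence, for each $b<b_*$, the admissible balanced vectors with $\mathcal E\le b$ form a compact set.

### 2.2 Proof of Theorem 1

**Upper bound.** Fix $I$ and $v$ as in the definition of $\Theta$, with $\Theta_v=\int\prod|v_i|^q>0$. For small $T>0$, solve
$$s_i^2Q_i(v)-s_i^pa_i(v)=T$$
continuously in $T$, with $s_i^2\sim T$ on $I$ and $s_i\to1$ off $I$. Then $(s_iv_i)\in\mathcal M$ for the coupling
$$\beta=\frac{T}{\Theta_v\prod s_i^q}\sim\frac{T^{1-mq/2}}{\Theta_v}.$$
Every small $\beta$ arises in this way. The energy is at most $b_*+\frac12\sum_{I}s_i^2-T/q$. Letting $\Theta_v$ approach $\Theta$, we get
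$$
\mathcal B\le b_*-(\nu+o(1))T_\beta<b_*,\qquad T_\beta:=(\beta\Theta)^{2/(2-mq)}. \tag{2}
$$

**Attainment.** Fix a small $\beta$ and a nonnegative minimizing sequence $u^n$. Pass to a subsequence such that $D(u^n)\to D$, $w^n:=u^n-u\to0$ weakly and a.e., and $D(w^n)$ converges. Lemma 6 applies to $D$. By (iii) and the definition of $\mathcal B$,
$$
E(v)\ge\mathcal B-C_D|D(v)-D|^2\quad\text{whenever $D(v)$ is near $D$}. \tag{3}
$$

Let $\zeta_i=\lim\|w_i^n\|_i^2=\lim|\nabla w_i^n|_2^2\le Q_i$. The Brezis–Lieb lemma [BL] and $S_i<S$ give
$$
a_i\le\mu_i\Big(\frac{Q_i-\zeta_i}{S_i}\Big)^{p/2}+\mu_i\Big(\frac{\zeta_i}S\Big)^{p/2}\le\mu_i\Big(\frac{Q_i}{S_i}\Big)^{p/2}-cQ_i^{p/2-1}\zeta_i. \tag{4}
$$
Since $\mu_i(Nb_i/S_i)^{p/2}=Nb_i$, Lemma 6(i) yields $\zeta_i=O(\beta)$ for $i\notin I$. For $i\in I$ we have $\zeta_i\le Q_i=O(\beta)$. So $Z:=\sum\zeta_i=O(\beta)$.

The Brezis–Lieb splitting also holds for $\int\prod|u_i|^q$. See [FGS, Lemma 4.4], whose proof uses only the continuity and $p$-homogeneity of the integrand. Put
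$$P=\lim\Big(\sum_ia_i(w^n)+KT(w^n)\Big)\le CZ^{p/2}.$$
For $\theta$ near $1$, the data of $u+\theta w^n$ converge to a vector $D_\theta=D+O(|\theta-1|)$ with
$$
\mathcal E(D_\theta)=\mathcal B+\frac{\theta^2-1}2Z-\frac{\theta^p-1}pP .
$$
By (3), the derivative of this expression at $\theta=1$ vanishes. Thus $Z=P\le CZ^{p/2}$. Since $Z=O(\beta)$, we conclude that $Z=0$ for small $\beta$. So $u$ is a minimizer.

**The equation.** Let $u\ge0$ be any minimizer, so that (3) holds with $D=D(u)$. Replace $u_i$ by $u_i+\varepsilon\phi$, with $0\le\phi\in C_c^\infty$ and $\varepsilon\downarrow0$. Then $T$ increases by some $\tau_\varepsilon\ge0$ with $\tau_\varepsilon\to0$. By (3),
$$
\varepsilon\langle-\Delta u_i-\kappa_iu_i-\mu_iu_i^{p-1},\phi\rangle+o(\varepsilon)\ge\tau_\varepsilon/q-C\tau_\varepsilon^2\ge0 .
$$
So $u_i\not\equiv0$ is superharmonic, and is therefore locally bounded away from zero. Consequently the data are differentiable at $\varepsilon=0$ for every $\phi\in C_c^\infty$, even when $q\le1$. By (3) the derivative of $E$ vanishes, which is (S). This proves (a).

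**Asymptotics.** Take nonnegative minimizers with $\beta\to0$, and a subsequence along which $I$ is constant. For $i\notin I$, both $Q_i$ and $a_i$ tend to $Nb_i$. Inequality (4), applied to this sequence, gives strong convergence of a subsequence of $u_i$ to a ground state. Normalizing the components in $I$ and using Hölder's inequality, we obtain
$$T\le\beta T^{mq/2}(\Theta+o(1)),$$
that is, $T\le(1+o(1))T_\beta$. Lemma 6(ii) and (2) give the reverse inequality. So $T\sim T_\beta$, and (b) follows.

**Equal linear coefficients.** Lemma 6 and (2) also hold on $\mathbb R^N$, with $S_i=S$. In either setting of (c), let $D$ minimize $\mathcal E$ among all admissible balanced vectors.

Suppose one of the upper bounds in (1) is strict. Then we can lower some $Q_i$, or raise $T$, by a small $\varepsilon$ and remain admissible. This lowers $\mathcal E$ by $c\varepsilon$, contradicting Lemma 6(iii).

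So equality holds throughout. Hence $D$ is the data of some $(\ell_i\omega)$, where $\omega>0$ is a ground state of $-\Delta\omega-\kappa\omega=\omega^{p-1}$. It follows that $\mathcal B=\mathcal E(D)$ is attained. It also follows that every nonnegative minimizer gives equality in the Sobolev and Hölder inequalities, and so has this form. For such functions the identities defining $\mathcal M$ are equivalent to (S). ∎

## 3. Proof of Theorem 3

Inequalities between vectors are componentwise. Every $g\in\mathcal F$ has the following properties on $(0,\infty)^K$.

* **(G1)** $t_ig_i(t)$ is nondecreasing in every variable.
* **(G2)** $g_i(t)\le g_i(st)\le s^{p-1}g_i(t)$ for $s\ge1$.
* **(G3)** $g_i(t')\le R^{p+1}g_i(t)$ if $t/R\le t'\le Rt$.

Suppose that $\gamma/R\le u\le R\gamma$ on a ball of radius $\ell$, for some $\gamma\in(0,\infty)^K$. Then $-\Delta u_i\ge R^{-p-1}g_i(\gamma)$ there. Comparison with a paraboloid gives
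$$
g_i(\gamma)\le2NR^{p+2}\ell^{-2}\gamma_i. \tag{5}
$$

Given a centre $z$, write
$$x^r=z+\frac{r^2(x-z)}{|x-z|^2},\qquad u^r(x)=\Big(\frac r{|x-z|}\Big)^{N-2}u(x^r).$$
Then $\Delta u^r(x)=(r/|x-z|)^{N+2}(\Delta u)(x^r)$.

### 3.1 The boundary

**Lemma 7.** There is a compact connected set $\Omega_0\subset\Omega$, depending only on $\Omega$, such that $t_i\le2^{N-2}\max_{\Omega_0}u_i$. For a ball, $\Omega_0$ can be taken to be the centre.

*Proof.* Choose $\rho$ so that $\Omega$ has an exterior tangent ball of radius $2\rho$ at every $\xi\in\partial\Omega$. Let $z=\xi+\rho n(\xi)$, where $n$ is the outer normal. Then $|x-z|^2\ge\rho^2+\frac12|x-\xi|^2$ on $\overline\Omega$.

For $\rho<r\le\rho+\delta_0$, the cap $\Sigma_r=\Omega\cap B_r(z)$ therefore lies within $O(\sqrt{\delta_0})$ of $\xi$. If $\delta_0=\delta_0(\Omega)$ is small, the signed distance to $\partial\Omega$ (positive inside) increases along the segment $[x,x^r]$. So $x^r\in\Omega$ for $x\in\overline\Omega\cap B_r(z)$.

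Put $\hat g_i(t)=\kappa t_i+g_i(t)$, so that $\hat g\in\mathcal F$. By (G2), $-\Delta u_i^r\ge\hat g_i(u^r)$ in $\Sigma_r$. Also $w=u-u^r\le0$ on $\partial\Sigma_r$. Let
$$A_r=\{x\in\Sigma_r:\max_iw_i>0\}.$$
We show that $A_r$ is empty. In this argument constants may depend on $u$ and $g$, but not on $r$.

Hopf's lemma gives $u_j\asymp d$, so $\hat g_i(u)$ is bounded. At a point where $w_i>0$, put $\theta=\min_ju_j^r/u_j<1$. By (G1) and (G2),
$$u_i^r\hat g_i(u^r)\ge\theta^pu_i\hat g_i(u),\qquad\text{hence}\qquad \hat g_i(u^r)\ge\theta^p\hat g_i(u).$$
Thus $-\Delta w_i\le C(1-\theta)\le C|w^+|/d$ at such points. Testing with $w_i^+$ and using the Hardy, Hölder and Sobolev inequalities gives
$$
|\nabla w^+|_2^2\le C|w^+/d|_2\,|w^+|_2\le C|A_r|^{1/N}|\nabla w^+|_2^2 .
$$
So either $A_r=\emptyset$ or $|A_r|\ge c$.

The set of $r$ with $A_r=\emptyset$ thus contains all $r$ near $\rho$, and it is closed by continuity. It is also open. Indeed, for such $r$, (G1) gives
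$$-\Delta(u_i^r-u_i)\ge-\frac{\hat g_i(u)}{u_i^r}(u_i^r-u_i).$$
Every component of $\Sigma_r$ has a boundary point in $\partial\Omega\cap B_r(z)$, where $u_i^r>u_i$. The strong maximum principle gives $u_i^r>u_i$ in $\Sigma_r$. Hence $|A_{r'}|\to0$ as $r'\to r$, which proves openness.

Therefore $u\le u^r$ in $\Sigma_r$ for $r=\rho+\delta_0$. If $d(x)<\delta_0$ and $\xi$ is the boundary point nearest to $x$, then $d(x^r)\ge\delta_0$ and $u_i(x)\le2^{N-2}u_i(x^r)$. Take for $\Omega_0$ any compact connected subset of $\Omega$ containing $\{d\ge\delta_0\}$.

For a ball centred at $0$, apply the same argument to reflections in the planes $x\cdot e=r>0$. Choosing $e=x/|x|$ and $r=|x|/2$ gives $u(x)\le u(0)$. ∎

### 3.2 The mass

Let $L=-\Delta-\kappa$, with Dirichlet Green function $G$. Put $\Gamma_z(x)=|x-z|^{2-N}$. Let $h_z$ solve $Lh_z=0$ in $\Omega$, with $h_z=-\Gamma_z$ on $\partial\Omega$. Define
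$$
\mathfrak m_\kappa(z)=h_z(z)+\kappa\int_\Omega G(z,y)\Gamma_z(y)\,dy .
$$
For $N\ge4$ the integral diverges, so $\mathfrak m_\kappa=+\infty$.

For $N=3$ we have $4\pi G(x,z)=\Gamma_z(x)+\mathfrak m_\kappa(z)+o(1)$ as $x\to z$. The resolvent identity gives
$$
\mathfrak m_\kappa(z)=\mathfrak m_0(z)+4\pi\sum_k\frac{\kappa\,\varphi_k(z)^2}{\Lambda_k(\Lambda_k-\kappa)} .
$$
This increases with $\kappa$, and tends to $+\infty$ uniformly on $\Omega_0$ as $\kappa\uparrow\Lambda_1$. We define
$$\lambda^{**}(\Omega)=\inf\{\kappa\in(0,\Lambda_1):\mathfrak m_\kappa>0\text{ on }\Omega_0\}<\Lambda_1 .$$
For the ball $B_R$ one has $\mathfrak m_\kappa(0)=-\sqrt\kappa\cot(\sqrt\kappa R)$, so $\lambda^{**}=\Lambda_1/4$. In every dimension, (M) gives $\mathfrak m_\kappa>0$ on $\Omega_0$.

Fix $z_0\in\Omega_0$. By monotone convergence, there are $\varepsilon>0$ and $\chi\in C_c^\infty(\Omega\setminus\{z_0\})$ with $0\le\chi\le1-\varepsilon$ such that the smooth function
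$$h=(1+\varepsilon)h_{z_0}+L^{-1}(\kappa\chi\Gamma_{z_0})$$
satisfies $h(z_0)>0$. By continuity there are $\delta,\eta>0$ such that $\overline B_{2\delta}(z_0)\subset\Omega$ and, for all $z\in B_\delta(z_0)$,
$$
\begin{cases}
h\ge\eta,\quad Lh=0&\text{in }\overline B_\delta(z),\\
Lh\le\kappa\Gamma_z-\eta&\text{in }\Omega\setminus B_\delta(z),\\
h\le-\Gamma_z-\eta&\text{on }\partial\Omega .
\end{cases} \tag{6}
$$

### 3.3 The interior

In this subsection constants depend only on $\Omega$, $\kappa$ and $z_0$.

**Lemma 8.** There is $\ell_0\in(0,\delta)$ with the following property. Let $z\in B_\delta(z_0)$ and $\ell\le\ell_0$, and suppose that $|\nabla\log u_j|\le2N/\ell$ in $B_\ell(z)$ for all $j$. Then, for all $i$,
$$\partial_n\log u_i\ge-\frac{N-2}{2\ell}\quad\text{on }\partial B_\ell(z).$$

*Proof.* Translate so that $z=0$. For $0<r\le\ell$, let $(P_r)$ be the statement that $u\ge u^r$ on $\{r\le|x|\le\delta\}$. Differentiating $(P_\ell)$ at $|x|=\ell$ gives the lemma.

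The functions $|x|^{(N-2)/2}u_i$ increase along rays in some ball $B_{r_0}$, so $u\ge u^r$ on $\{r\le|x|\le r_0\}$. Outside $B_{r_0}$, $u^r\to0$ uniformly as $r\to0$. Hence $(P_r)$ holds for small $r$. It is also a closed condition. It thus suffices to prove, for $r\le\ell$, that
$$
(P_r)\ \Longrightarrow\ u_i>u_i^r\text{ on }\{r<|x|\le\delta\}\ \text{ and }\ \partial_n(u_i-u_i^r)>0\text{ on }\partial B_r. \tag{7}
$$
Indeed, by $C^1$ continuity in $r$, these strict inequalities imply $(P_{r'})$ for $r'$ near $r$.

Assume $(P_r)$. Fix $i$, and put
$$M=u_i(0)r^{N-2},\qquad W=\frac{u_i-u_i^r}M,\qquad F=\Big(\frac r{|x|}\Big)^{N+2}g_i(u(x^r)).$$
On $\Omega\setminus B_r$,
$$
M\,LW=g_i(u)-F+\kappa\big(1-r^4|x|^{-4}\big)u_i^r. \tag{8}
$$
The gradient hypothesis gives $|\log(u_i(x^r)/u_i(0))|\le2Nr/|x|$. Together with (5) and (G3), it also gives $g_i(u)\le C_1\ell^{-2}u_i$ on $B_\ell$. Therefore
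$$
u_i^r/M=\Gamma_0+O(r)\quad(|x|\ge\delta),\qquad F\le C_1r^2|x|^{-4}u_i^r\quad(|x|\ge r). \tag{9}
$$
Let $V=C_1r^2|x|^{-4}\mathbf 1_{\{|x|<\delta\}}$. We claim that, if $\ell_0$ is small,
$$(L+V)W\ge Lh\ \text{ in }\Omega\setminus\overline B_r,\qquad W\ge h\ \text{ on }\partial\Omega .$$

In the annulus $r<|x|<\delta$, (G2) gives $F\le g_i(u^r)$. Then $(P_r)$ and (G1) give $g_i(u)\ge Fu_i^r/u_i$. By (9), $g_i(u)-F\ge-V(u_i-u_i^r)$. So (8) yields $(L+V)W\ge0=Lh$ there.

For $|x|\ge\delta$, we drop the term $g_i(u)\ge0$ in (8). By (9) and (6), $LW\ge\kappa\Gamma_0-O(r)\ge Lh$. Similarly, $W=-\Gamma_0+O(r)\ge h$ on $\partial\Omega$. This proves the claim.

It remains to correct $h$ near $\partial B_r$. Since $-\Delta|x|^{-1/2}\ge\frac14|x|^{-5/2}$, there is $C_2$ such that
$$\Psi=|x|^{-1/2}+C_2L^{-1}1\qquad\text{satisfies}\qquad L\Psi\ge\tfrac18|x|^{-5/2}.$$
Put $A=(1+8C_1)|h|_\infty$ and $\underline W=h-Ar^{1/2}\Psi$. For $|x|\ge r$ we have $V\le C_1r^{1/2}|x|^{-5/2}$, so $(L+V)\underline W\le Lh$. Moreover $\underline W\le0=W$ on $\partial B_r$, and $\underline W\le W$ on $\partial\Omega$.

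The operator $L+V$ is coercive, so $W\ge\underline W$ in $\Omega\setminus B_r$. In particular $W\ge\eta-O(r^{1/2})>0$ on $|x|=\delta$, if $\ell_0$ is small. In the annulus, $W\ge0$ and $(-\Delta+V)W\ge0$. The strong maximum principle and Hopf's lemma now give (7). ∎

**Lemma 9.** $|\nabla\log u_i|\le C$ in $B_{\delta/2}(z_0)$, for all $i$.

*Proof.* Let $\phi=\max_i|\nabla\log u_i|$. Let $J$ be the maximum of $(\delta-|x-z_0|)\phi(x)$ on $\overline B_\delta(z_0)$, attained at $x_0$. Suppose that $J>\max\{4N,N\delta/\ell_0\}$.

Put $\varrho=\delta-|x_0-z_0|$ and $\ell=N/\phi(x_0)$. Then $\ell<\min\{\varrho/4,\ell_0\}$, and $\phi\le2N/\ell$ on $B_{\varrho/2}(x_0)$. Choose $i$ attaining $\phi(x_0)$, and put
$$z=x_0+\ell\,\nabla u_i(x_0)/|\nabla u_i(x_0)|.$$
Then $B_\ell(z)\subset B_{\varrho/2}(x_0)$. At $x_0\in\partial B_\ell(z)$ we have $\partial_n\log u_i=-N/\ell$, contradicting Lemma 8. So $J$ is bounded. ∎

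### 3.4 Conclusion

Cover $\Omega_0$ by finitely many balls from Lemma 9. By Lemma 7 and connectedness, $u_i\ge ct_i$ for all $i$ on a fixed ball $B$. Then (5) gives $g_i(t)\le C_3t_i$. Also $-\Delta u_i\ge c\kappa t_i\mathbf 1_B$, so $u_i\ge c't_id$.

For the upper bound, let $-\Delta\psi=\kappa+C_3+1$ with $\psi=0$ on $\partial\Omega$. Suppose that $\max_{i,x}(u_i/t_i-\psi)>0$, attained at $(i,x)$. Put $s=u_i(x)/t_i\le1$. Then $u(x)\le st$, with equality in the $i$-th entry. By (G1) and (G2), $g_i(u(x))\le g_i(st)\le C_3t_i$. So $-\Delta(u_i/t_i-\psi)(x)\le-1$, which is impossible at an interior maximum. Hence $u_i\le t_i\psi\le Ct_id$.

Finally, $u_j\asymp t_jd$, together with (G3) and (G2), gives $g_i(u)\le Cg_i(t)\le Ct_i$. The $C^{1,1/2}$ bound follows from $W^{2,s}$ estimates. This proves Theorem 3. ∎

## 4. Proof of Theorem 2

Multiplying $u$ by $\mu_1^{1/(p-2)}$ divides $\beta$, all $\mu_i$ and all $\beta_I$ by $\mu_1$. So we assume $\mu_1=1$. Put $\xi_i=-(\log\mu_i)/(p-2)$. Then $\xi_i\ge\xi_1=0$ and $\log\beta_I=-q\sum_{j\notin I}\xi_j$. For $x\in\mathbb R^K$ define
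$$
y(x)=\log\beta+q\sum_jx_j,\qquad H_i(x)=\max\{(p-2)(x_i-\xi_i),\ y(x)-2x_i\}.
$$
If $x_j=\log t_j$, then
$$
0\le\log\big(f_i(t)/t_i\big)-H_i(x)\le\log2. \tag{10}
$$
Write $t(u)=(\max u_i)_i$ and $x(u)=(\log\max u_i)_i$.

### 4.1 Reduction to a piecewise affine map

**Lemma 10.** There is $R_0$, independent of $\mu$ and $\beta$, such that:

(i) every positive solution of (S) satisfies $|H(x(u))|_\infty\le R_0$;

(ii) if $\mathcal O\subset\mathbb R^K$ is bounded and open, $|H|_\infty>R_0$ on $\partial\mathcal O$, and $\deg(H,\mathcal O,0)\ne0$, then (S) has a positive solution with $x(u)\in\mathcal O$.

*Proof.* Let $L_i=-\Delta-\kappa_i$, and let $\psi_i=\theta_iL_i^{-1}1$ with $\theta_i>0$ chosen so that $\max\psi_i=1$. Let $X=\{u\in C^1(\overline\Omega)^K:u=0\text{ on }\partial\Omega\}$. On the open cone of $X$ where $\inf u_i/d>0$ for all $i$, define
$$
\mathcal T_s(u)_i=sL_i^{-1}f_i(u)+(1-s)f_i(t(u))\psi_i,\qquad0\le s\le1 .
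$$
On each set $\{u_i\ge\varepsilon d\ \forall i,\ \|u\|_X\le1/\varepsilon\}$, the map $u\mapsto f_i(u)\in L^\infty$ is bounded and continuous, by (G2) and (G3). So $\mathcal T_s$ is a compact homotopy there. By Lemma 5, the fixed points of $\mathcal T_1$ are the positive solutions of (S).

A fixed point $u$ of $\mathcal T_s$, with $t=t(u)$, solves $-\Delta u_i=\kappa u_i+g_i(u)$, where
$$
g_i(v)=(\kappa_i-\kappa)v_i+sf_i(v)+(1-s)\theta_if_i(t).
$$
The last term is a constant, so $g\in\mathcal F$. Theorem 3 gives $f_i(t)\le Ct_i$ and $u_j\asymp t_jd$. The latter implies $f_i(u)\le Cf_i(t)$, so the fixed point equation gives $t_i\le Cf_i(t)$. By (10), every fixed point satisfies $|H(x(u))|_\infty\le R_0$, with $R_0>\log2$ independent of $s,\mu,\beta$. This proves (i).

For (ii), let
$$U=\{u\in X:\ \inf u_i/d>\varepsilon\ \ \forall i,\ \ \|u\|_X<1/\varepsilon,\ \ x(u)\in\mathcal O\}.$$
For small $\varepsilon$, Theorem 3 and the bound just proved exclude fixed points on $\partial U$. Decreasing $\varepsilon$, we may assume that $U$ meets $Y=\prod_i\mathbb R\psi_i$ exactly in $\{(t_i\psi_i):\log t\in\mathcal O\}$.

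The map $\mathcal T_0$ takes values in $Y$, and acts on $U\cap Y$ as $t\mapsto f(t)$. Homotopy invariance and the reduction property of the Leray–Schauder degree give
$$
\deg(\mathrm{id}-\mathcal T_1,U,0)=\deg(\mathrm{id}-f,\exp\mathcal O,0)=(-1)^K\deg(H,\mathcal O,0)\neq0 .
$$
For the second equality, note that at each point of $\partial\mathcal O$ some $|H_i|$ exceeds $\log2$. By (10), $f_i(t)-t_i$ then has the sign of $H_i$, so the linear homotopy between the two maps has no zero on $\partial\mathcal O$. ∎

### 4.2 Analysis of $H$

Let $I(x)=\{i:H_i(x)=y(x)-2x_i\}$. Suppose that $|H(x)|_\infty\le R$, and write $I=I(x)$ and $y=y(x)$. Then
$$x_i=y/2+O(R)\quad(i\in I),\qquad x_i=\xi_i+O(R)\quad(i\notin I). \tag{11}$$
Substituting (11) in the definition of $y$, and using $H_1\le R$ with $\xi_1=0$, we get
$$
(1-q|I|/2)\,y=\log(\beta/\beta_I)+O(R),\qquad y\le CR. \tag{12}
$$
The constants here depend only on $N$ and $K$.

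Conversely, suppose that $q|I|\ne2$ and
$$y_I:=\frac{\log(\beta/\beta_I)}{1-q|I|/2}<0 .$$
Define $x^I_i=y_I/2$ on $I$ and $x^I_i=\xi_i$ off $I$. Then $y(x^I)=y_I$ and $H(x^I)=0$. In each maximum defining $H(x^I)$, the other entry is at most $-c|y_I|$. So on a ball $\mathcal O_I$ of centre $x^I$ and radius $c'(N,K)|y_I|$, we have $I(x)=I$ and $H$ is affine. Its linear part depends only on $N$, $K$ and $I$, and has determinant
$$
(p-2)^{K-|I|}(-2)^{|I|}(1-q|I|/2)\ne0. \tag{13}
$$

**Proof of (a).** If $N\nmid2K$, then $q|I|\ne2$ for every $I$. By (11) and (12), the set $\{|H|_\infty\le R_0\}$ is bounded, locally uniformly in $\beta\in(0,\infty)$. Hence the degree of $H$ on large balls is independent of $\beta$.

Take $\beta<\min_I\beta_I$. By (11) and (12) with $R=0$, the zeros of $H$ are exactly the points $x^I$ with $|I|\le m$. By (13), the degree is
$$
\sum_{k=0}^m(-1)^k\binom Kk=(-1)^m\binom{K-1}m\ne0 .
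$$
Lemma 10(ii) gives a positive solution for every $\beta>0$.

By Lemma 10(i), the vectors $t(u)$ of positive solutions stay in a compact subset of $(0,\infty)^K$. Theorem 3 then gives a uniform $C^{1,1/2}$ bound and a uniform lower bound $u_i\ge cd$. Compactness follows, and so $E$ attains its minimum on this set.

**Proof of (b).** For each set $I$ in the statement, $y_I\le-c\log C$. If $C$ is large, then $|H|_\infty>R_0$ on $\partial\mathcal O_I$, and $\deg(H,\mathcal O_I,0)=\pm1$. The balls $\mathcal O_I$ are disjoint, because $I(x)=I$ on $\mathcal O_I$. Apply Lemma 10(ii) to each of them.

**Proof of (c).** Let $u$ be a positive solution. Apply (12) with $R=R_0$ and $I=I(x(u))$.

* If $q|I|<2$, then $\beta\le C\beta_I\le C\beta_-$.
* If $q|I|>2$, then $\beta\ge\beta_I/C\ge\beta_+/C$.
* If $q|I|=2$, then $\beta_I/C\le\beta\le C\beta_I$. Adding or removing the index $1$ does not change $\beta_I$. So $\beta_I\le\beta_-$ if $1\in I$, and $\beta_I\ge\beta_+$ otherwise.

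In every case $\beta\notin(C\beta_-,\beta_+/C)$.

Finally, return to the original normalization. If $N\mid2K$ and $\mu_2=\dots=\mu_K=1$, the definition of $\beta_I$ gives $\beta_+/\beta_-=\mu_1^{q/(p-2)}$. This exceeds $C^2$ for large $\mu_1$. ∎

The amplitudes $t$ of a positive synchronized solution satisfy $f(t)=t$, and hence $|H(\log t)|_\infty\le\log2$. So for synchronized solutions, (c) holds without (M), with $C=C(N,K)$.

## 5. Proof of Proposition 4

Let $\varepsilon=\Lambda_1-\kappa_1$, with $\kappa_1\ge\kappa$. All constants below are independent of $\beta$ and $\varepsilon$.

Let $v=\varphi_2/|\varphi_2|_p$, so that $c\le\|v\|_i^2\le C$ for all $i$. For small $T$, the equation $\|v\|_i^2s_i^2-s_i^p=T$ has a root $s_i\asymp\sqrt T$ depending continuously on $T$. Then $(s_iv)\in\mathcal M$ for the coupling $\beta=T/\prod s_i^q\asymp T^{1-p/2}$. Hence $\mathcal B\le C\beta^{-2/(p-2)}$ for all large $\beta$.

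Now let $u$ be a positive solution and $t=t(u)$. Theorem 3 gives $u_i\asymp t_id$ and $t_i\le C$. Testing the first equation with $\varphi_1>0$ gives $\int u_1^{p-1}\varphi_1\le\varepsilon\int u_1\varphi_1$. So $t_1^{p-2}\le C\varepsilon$.

Let $t_k=\max_{i\ge2}t_i$. From $u_k=L^{-1}f_k(u)$ we get $t_k\le Cf_k(t)$. Since $N\le2K$ means $(K-1)q\ge2$, it follows that
$$
c\le t_k^{p-2}+\beta t_1^qt_k^{(K-1)q-2}\le t_k^{p-2}+C\beta\varepsilon^{q/(p-2)} .
$$
If $\varepsilon$ is small in terms of $\beta$, then $t_k\ge c'$, and so $E(u)\ge\frac1N\|u_k\|_k^2\ge c''$. For large $\beta$ this exceeds $\mathcal B$. ∎
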